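\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand*{\set}[1]{\{#1\}}
\newcommand*{\K}{\mathcal{K}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bf A Short Proof of Proportional Representation in \\ Temporal Voting with Ranked Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hazon, Schmerler, and Teh proved that every temporal election with ranked ballots has a sequence of winners that satisfies proportional justified representation (PJR) at all fixed approval cutoffs at once. We prove this in two short paragraphs. Each of the $n$ voters has one coin per round, and a group may buy a ticket with $n$ coins from rounds in which it agrees. Counting coins shows both that the tickets can be given distinct rounds and that every group contributes to enough tickets. The argument extends to the stronger Droop quota, and a variant analyzes the original rule without its inductive packing lemma. Coins also give a short proof of the same authors' online guarantee for solid coalitions. Our rule for that guarantee runs in polynomial time, which answers one of their questions.
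\end{abstract}

\section{Introduction}
Suppose that a reading club chooses one book a month, and that its members rank a new shortlist each time. A third of the members find that, in six of the months, some book is among the top two for all of them. They can reasonably ask for two months in which the chosen book is among the top two for at least one of them. Other groups may make similar requests about their first choices, or about their top five. These groups overlap and agree in different months, and one reading list has to serve them all.

A sequence of winners that grants every such request satisfies \emph{fixed-rank proportional justified representation} (fixed-rank-PJR). Hazon, Schmerler, and Teh~\cite{HST} introduced this axiom, and their leading existence theorem shows that it can always be met~\cite[Theorem~4.1]{HST}. The theorem is at the limit of what is possible: it fails if the cutoff may change between rounds, and no rule achieves it without seeing future rankings~\cite[Theorems~4.2 and~4.3]{HST}.

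Their proof uses a two-stage Greedy Cohesive Rule (GCR). At each cutoff, GCR computes what every group is still owed, serves a group that is owed the most, and discards the groups that meet it. It then schedules the selected groups in order of how often they agree. The analysis rests on a packing inequality, proved by induction over the run of the rule for all sets of voters and all agreement thresholds simultaneously. A scheduling argument and a case analysis of the greedy choice complete the proof~\cite[Appendix~B]{HST}.

We start from the observation that a group $S$ that agrees in the set of rounds $K$ is owed $\lfloor |S\times K|/n\rfloor$ rounds, where $n$ is the number of voters. If we treat each voter--round pair as a coin, then $S$ is owed one round for every $n$ coins in $S\times K$, and every round supplies exactly $n$ coins. These two facts are the two halves of our proof.

\subsection{Our Results}

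\paragraph{Groups that agree in some rounds (Section~\ref{sec:some}).}
Our main contribution is the proof of Theorem~\ref{thm:main}, which states that fixed-rank-PJR is attainable on every profile. Within a cutoff, our rule serves groups in any order. It needs no remaining demands, discarding, or sorting, and its analysis needs no induction or case distinction. The only outside ingredient is Hall's marriage theorem. One more coin per voter gives the Droop quota (Corollary~\ref{cor:droop}), which \cite{HST} considers only for groups that agree in every round. Since the theorem of \cite{HST} is phrased as a statement about GCR, we also prove it in that form, without using Hall's theorem (Proposition~\ref{prop:gcr}).

\paragraph{Groups that agree in every round (Section~\ref{sec:every}).}
Two further exact guarantees in \cite{HST} hold on all profiles: rank-wPJR when the number of rounds is known, and rank-wPSC, an axiom for solid coalitions, when it is not. The first already has a short proof, which we recall. The second is obtained there from a rule that enumerates exponentially many cutoff histories. We replace that rule by one that only keeps track of coins (Theorem~\ref{thm:online}). This shortens the proof and gives a polynomial-time online rule, whose existence is left open in \cite[Section~8]{HST}. Section~\ref{sec:some} does not depend on this part.

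\subsection{Related Work}

\paragraph{Temporal voting.}
For approval ballots, temporal PJR is due to Bulteau et al.~\cite{Bulteau}. Stronger axioms can be attained by local search~\cite{Chandak,Teh} or by greedy cohesive rules~\cite{Elkind,Phillips}; the two-stage design in \cite{HST} comes from Elkind et al.~\cite{Elkind}. These results concern a single approval profile. The proof in \cite{HST} is the only earlier one we know that handles all cutoffs together.

\paragraph{Payment arguments.}
Letting voters buy winners while the cutoff grows is the idea of the Expanding Approvals Rule of Aziz and Lee~\cite{AzizLee}, which Brill and Peters~\cite{BrillPeters} showed to be proportional at every cutoff in committee elections. Deducing PJR from a bound on unspent money is also standard~\cite{PetersSkowron}, and Peters, Pierczy\'nski, and Skowron~\cite{PPS} relate GCR to payments in participatory budgeting. We check Hall's condition by the count familiar from K\H{o}nig's theorem on regular bipartite graphs. What we add is to tie each coin to a round, so that the payments themselves certify that a schedule exists.

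\paragraph{Solid coalitions.}
The online rule of \cite{HST} adapts the Solid Coalition Refinement rule of Aziz et al.~\cite{SCR}, which finds a winner by shrinking a set of candidates. The closest work to our Section~\ref{sec:every} is the PACT rule of Ka\'zmierowski et al.~\cite{PACT}, designed for a single election with weak rankings and feasibility constraints. PACT maintains budgets at all levels of initial endowment and refines the candidate set as the level rises. Our online rule applies that scheme to rankings that change over time, with a payment order that keeps the budgets monotone in the level.

\section{Preliminaries}
We follow the notation of \cite{HST}, writing $[k]=\set{1,\dots,k}$. An election has voters $V=[n]$, a set $C$ of $m$ candidates, and rounds $T=[|T|]$. Nonempty subsets of $V$ are called \emph{groups}. A \emph{profile} specifies a strict ranking of $C$ for every voter and round, and a rule returns one winner $w^j\in C$ for each round $j$. An \emph{offline} rule reads the entire profile first. A \emph{semi-online} rule chooses $w^j$ from the rankings of rounds $1,\dots,j$ and the \emph{horizon} $|T|$; an \emph{online} rule uses those rankings alone.

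For a \emph{cutoff} $r\in[m]$, let $A_i^j(r)$ consist of the top $r$ candidates of voter $i$ in round $j$. These sets grow with $r$. At cutoff $r$ in round $j$, a group $S$
\begin{itemize}
 \item \emph{agrees} if some candidate lies in $A_i^j(r)$ for all $i\in S$;
 \item is \emph{solid} if $A_i^j(r)$ is the same set for all $i\in S$;
 \item is \emph{represented} if $w^j\in A_i^j(r)$ for some $i\in S$.
\end{itemize}
Let $\K(S,r)$ be the set of rounds in which $S$ agrees at cutoff $r$, and put
$\delta(S,r)=\lfloor |S|\,|\K(S,r)|/n\rfloor$.

\begin{definition}
A sequence of winners satisfies \emph{fixed-rank-PJR} if, for every cutoff $r$, every group $S$ is represented at cutoff $r$ in at least $\delta(S,r)$ rounds.
\end{definition}

The axioms fixed-rank-JR and fixed-rank-PSC of \cite{HST} are weakenings of this one, so they need no separate treatment. We use Hall's theorem~\cite{Hall} in the following form: a finite family of finite sets has distinct representatives if, for every $h$, any $h$ members of the family together contain at least $h$ elements.

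\section{Groups That Agree in Some Rounds}
\label{sec:some}

\subsection{The Main Theorem}
A \emph{coin} is a pair $(i,j)\in V\times T$, and it belongs to voter $i$. In Algorithm~\ref{alg:tickets}, groups spend coins on tickets, and rounds are handed out once all tickets have been bought. Several tickets may carry the same label.

\begin{algorithm}[htbp]
\caption{Ticket rule}
\label{alg:tickets}
\For{$r\gets1$ \KwTo $m$}{
  \While{some group $S$ has at least $n$ unspent coins in $S\times\K(S,r)$}{
    spend any $n$ of these coins on a ticket labeled $(S,r)$\;
  }
}
give each ticket $(S,r)$ a round $j\in\K(S,r)$ of its own, and select $w^j\in\bigcap_{i\in S}A_i^j(r)$\;
select the remaining winners arbitrarily\;
\end{algorithm}

\begin{theorem}
\label{thm:main}
Every profile admits a sequence satisfying fixed-rank-PJR, and Algorithm~\ref{alg:tickets} finds one.
\end{theorem}

\begin{proof}
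\emph{The tickets can be given distinct rounds.}
Take any $h$ tickets, and let $J$ be the union of their sets $\K(S,r)$. These tickets were bought with $hn$ different coins, all lying in $V\times J$. Hence $|J|\geq h$, and Hall's theorem applies.

\emph{Every group is represented often enough.}
Fix $S$ and $r$. When the loop for cutoff $r$ ends, let $q$ be the number of tickets to which members of $S$ have contributed. Fewer than $n$ coins of $S\times\K(S,r)$ are then unspent, so $|S|\,|\K(S,r)|-qn<n$, that is, $q\geq\delta(S,r)$. Each of these $q$ tickets has a label $(S',r')$ with $r'\leq r$ and with some voter $i\in S\cap S'$. Its round $j$ therefore has $w^j\in A_i^j(r')\subseteq A_i^j(r)$, and represents $S$ at cutoff $r$.
\end{proof}

There are at most $|T|$ tickets, and each is found by a search over groups. The running time is thus $2^n\cdot\mathrm{poly}(n,m,|T|)$, as for GCR. The proof uses nothing about the sets $A_i^j(r)$ except that they grow with $r$. It therefore also covers rankings with ties and the truncated ballots of \cite[Section~7]{HST}.

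\subsection{The Droop Quota}
The \emph{Droop quota} replaces the entitlement $\lfloor k|S|/n\rfloor$ of a group that agrees in $k$ rounds by $\lceil(k+1)|S|/n\rceil-1$, which is never smaller. One spare coin per voter is enough to meet it.

\begin{corollary}
\label{cor:droop}
Every profile admits a sequence satisfying fixed-rank-PJR with the Droop quota.
\end{corollary}

\begin{proof}
Add the coins $V\times\set{0}$. Let $S$ buy a ticket $(S,r)$ with $n$ coins from $S\times(\K(S,r)\cup\set{0})$ whenever \emph{more than} $n$ coins of this set are unspent. Given $h\geq1$ tickets, define $J$ as before. All $h$ were paid for from $V\times(J\cup\set{0})$, and the last of these purchases left a coin of that set unspent. Thus $hn<(|J|+1)n$, and again $|J|\geq h$. The second count becomes $|S|(|\K(S,r)|+1)-qn\leq n$, which is the required bound on $q$.
\end{proof}

\subsection{The Greedy Cohesive Rule}
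Coins also explain why the original rule works. We first describe GCR~\cite[Algorithm~1]{HST}.

Its first stage reserves numbers of rounds, taking the cutoffs $r=1,\dots,m$ in turn. Let $z(S,r)$ be the number of rounds reserved at cutoffs below $r$ for groups that meet $S$. Among the groups disjoint from all those already selected at cutoff $r$, the rule selects one that maximizes $\delta(S,r)-z(S,r)$ and reserves this many rounds for the pair $(S,r)$. It repeats this step for as long as some such group has a positive value. The second stage visits the selected pairs in nondecreasing order of $|\K(S,r)|$. Each pair takes its reserved number of free rounds from $\K(S,r)$, and each such round $j$ is won by a candidate in $\bigcap_{i\in S}A_i^j(r)$. Other winners are arbitrary.

\begin{proposition}[{\cite[Theorem~4.1]{HST}}]
\label{prop:gcr}
GCR is well defined and satisfies fixed-rank-PJR.
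\end{proposition}

\begin{proof}
When a pair $(S,r)$ with $|\K(S,r)|=k$ reserves $g$ rounds, charge it $gn$ coins from $S\times[k]$. It can pay: the members of $S$ have so far spent at most $z(S,r)n$ coins, and $k|S|-z(S,r)n\geq gn$. For any $k$, the pairs with at most $k$ rounds of agreement all pay from the $kn$ coins of $V\times[k]$, so together they reserve at most $k$ rounds. Hence, when the second stage reaches a pair that needs $g$ of its $k$ rounds, at most $k-g$ rounds have been taken.

For every $S$ and $r$, at least $\delta(S,r)$ rounds are reserved at cutoffs up to $r$ for groups that meet $S$. Indeed, if $z(S,r)<\delta(S,r)$, then some group meeting $S$ is selected at cutoff $r$, and the first such group reserves at least $\delta(S,r)-z(S,r)$ rounds because $S$ was still available. The winner of each of these rounds is among the top $r$ candidates of a member of $S$.
\end{proof}

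\section{Groups That Agree in Every Round}
\label{sec:every}
The weak axioms of \cite{HST} let the cutoff change over time, but protect fewer groups.

\begin{definition}
A sequence satisfies \emph{rank-wPJR} if the following holds for all cutoffs $r^1,\dots,r^{|T|}$, where round $j$ is evaluated at cutoff $r^j$: every group $S$ that agrees in all rounds is represented in at least $\lfloor|T||S|/n\rfloor$ rounds. It satisfies \emph{rank-wPSC} if this holds for the groups that are solid in all rounds. The Droop versions require $\lceil(|T|+1)|S|/n\rceil-1$ rounds.
\end{definition}

Here the coins need not be tied to rounds. The next lemma isolates the argument of \cite[Theorem~4.4 and Corollary~4.5]{HST}.

\begin{lemma}
\label{lem:pay}
Suppose that every voter starts with $|T|+1$ coins and that $n$ coins are collected in each round. Fix a cutoff for each round and a group $S$. Suppose also that $S$ is represented in every round that it enters with at least $n$ coins and in which it pays. Then $S$ is represented in at least $\lceil(|T|+1)|S|/n\rceil-1$ rounds.
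\end{lemma}

\begin{proof}
Let $q$ be the number of rounds that represent $S$. If the bound fails, then $(|T|+1)|S|-qn>n$. By induction on the rounds, $S$ pays only when it is represented and always keeps more than $n$ coins. But only $n$ coins remain in total after the last round.
\end{proof}

When the horizon is known, this gives rank-wPJR in polynomial time, as in \cite{HST}. In round $j$, take the least $r$ for which some candidate is in the top $r$ of voters who together hold at least $n$ coins. Select that candidate and collect $n$ coins from these voters. If $S$ agrees at cutoff $r^j$ and holds at least $n$ coins, then $r\leq r^j$, so $S$ is represented if it pays.

\paragraph{An unknown horizon.}
An online rule must prepare for all horizons. For each positive integer $t$, we therefore keep an \emph{account} $b^t=(b_1^t,\dots,b_n^t)$ in which every voter starts with $t$ coins. In round $j$, voter $i$ \emph{supports} the sets $A_i^j(1),\dots,A_i^j(m)$. A set of candidates is \emph{$t$-affordable} if its supporters together hold at least $n$ coins in account $t$ at the start of the round.

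\begin{algorithm}[htbp]
\caption{Round $j$ of the account rule}
\label{alg:accounts}
$X_{j-1}\gets C$\;
\For{$t\gets j$ \KwTo $nj$}{
  $X_t\gets$ an inclusion-minimal $t$-affordable subset of $X_{t-1}$\;
}
$w^j\gets$ the only element of $X_{nj}$\;
list the supporters of $X_{nj}$, then the unlisted supporters of $X_{nj-1}$, and so on down to $X_{j-1}$\;
in every account $t\geq j$, collect the first $n$ coins held by the voters along this list\;
\end{algorithm}

\begin{theorem}
\label{thm:online}
Algorithm~\ref{alg:accounts} defines a polynomial-time online rule that satisfies rank-wPSC, even with the Droop quota.
\end{theorem}

\begin{proof}
\emph{The rule is well defined.}
At the start of round $j$, we have $b^j\leq b^{j+1}\leq\cdots$ coordinatewise. This holds initially, and each round preserves it. Indeed, with the voters numbered along the list, every account that is charged undergoes the same nondecreasing map
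\[
 b_i\longmapsto\min\bigl\{b_i,\ \max\set{0,\ b_1+\dots+b_i-n}\bigr\}.
\]
Account $j$ has $n$ coins left, so $C$ is $j$-affordable. By monotonicity, a $t$-affordable set is $s$-affordable for all $s\geq t\geq j$. Thus every $X_t$ exists, and every account $t\geq j$ can pay. In an account $t\geq nj$, each voter still has at least $t-n(j-1)\geq n$ coins. The first choice of any supporter of $X_{nj}$ therefore forms an $nj$-affordable subset of $X_{nj}$, so $X_{nj}$ is a singleton by minimality.

\emph{The rule is proportional.}
We apply Lemma~\ref{lem:pay} to account $t=|T|+1$. Suppose that $S$ is solid in round $j$ with common top set $Y$, that it holds at least $n$ coins in this account, and that some $i\in S$ pays from it. We must show that $w^j\in Y$.

Voter $i$ supports $X_s$ for some $s\geq\min\set{t,nj}$, because the supporters of $X_{\min\set{t,nj}}$ hold enough coins in account $t$ to complete the collection. If $s=nj$, then $w^j$ is her first choice, which lies in $Y$. Otherwise $s\geq t$, so $Y$ is $s$-affordable, and minimality rules out $Y\subsetneq X_s$. Two sets supported by the same voter are nested. Hence $w^j\in X_s\subseteq Y$.

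\emph{The rule is efficient and online.}
The winner and the list of round $j$ depend only on the current rankings and on accounts $j,\dots,nj$. These accounts can be recomputed from the lists of the earlier rounds, so only the lists need to be stored. At most $nm$ sets have a supporter, and no other set is affordable. Round $j$ thus takes $\mathrm{poly}(n,m,j)$ time, and it makes no use of $|T|$.
\end{proof}

\section{Discussion}
Attaching coins to rounds separates the two difficulties in fixed-rank-PJR. Selling tickets in order of increasing cutoff resolves the competition between cutoffs, and the supply of $n$ coins per round resolves the competition for rounds. With Section~\ref{sec:every}, payment arguments now give all the positive entries in \cite[Table~1]{HST}. We have not revisited that paper's impossibility results, additive guarantees, restricted domains, or verification problems.

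The question from \cite{HST} of whether fixed-rank-PJR can be achieved in polynomial time remains open. In the ticket rule, the only expensive step is the search for a group that can afford a ticket. One possible route is to allow a wider class of purchases that can be found efficiently and still satisfies Hall's condition.

\end{document}
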